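\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bG}{\breve{G}}
\newcommand{\bP}{\breve{P}}
\newcommand{\lG}{{{}^L\!G}}
\newcommand{\lP}{{{}^L\!P}}
\newcommand{\lJ}{{{}^L\!J}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Kummer}{\mathrm{Kummer}}
\newcommand{\GL}{\mathrm{GL}}
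\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Moduli stacks of $\varphi$-modules with $G$-structure via fixed vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a $p$-adic field $F$. We give a short proof of Lin's theorem on the representability of the Emerton--Gee stack $\cX_{F,\lG}$ over $\cX_{F,\GL_N}$, including its Kummer and parabolic versions and Shapiro's lemma. The morphism $\cX_{F,\lG}\to\cX_{F,\GL_N}$ turns out to be affine. The proof rests on two computations with Laurent series: the fixed vectors of an \'etale $\varphi$-module form an affine scheme, and the unimodular ones form an open subscheme. It needs no height theory, no deformation theory and no Herr complexes.
\end{abstract}

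\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F/\Q_p$, a connected reductive group $G$ over $F$, and a finite Galois extension $L/F$ splitting $G$. We regard $\lG=\bG\rtimes\Gal(L/F)$ as a group scheme over $\Z_p$. The following is the main theorem of \cite{Lin23}, with a stronger conclusion in parts (1) and (4).

\begin{thm}[Corollary \ref{cor:affine}, Theorem \ref{thm:shapiro}, Theorem \ref{thm:parabolic}]\label{thm:main}
Let $\lG\hookrightarrow\GL_N$ be any closed embedding.

(1) The morphism $\cX_{F,\lG}\to\cX_{F,\GL_N}$ is representable, affine and of finite presentation.

(2) If $F/E$ is a finite extension of $p$-adic fields, then $\cX_{F,\lG}\cong\cX_{E,{}^L\!\Res_{F/E}G}$ canonically.

(3) For every parabolic subgroup $\lP=\bP\rtimes\Gal(L/F)$ of $\lG$, we can write $\cX_{F,\lP}\cong\varinjlim_m\cX^m_{F,\lP}$, where each $\cX^m_{F,\lP}$ is an algebraic stack of finite presentation over some $\Z/p^a$ and the transition maps are nilpotent thickenings.

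(4) For every choice of uniformizer of $F$, the morphism $\cR^{\Kummer}_{F,\lG}\to\cR^{\Kummer}_{F,\GL_N}$ is representable, affine and of finite presentation.
\end{thm}

\begin{remark}
(1) Lin shows that the morphisms in (1) and (4) are representable by algebraic stacks of finite presentation. That proof extends the construction of \cite{PR09,EG21} to reductive groups, through height theories, Kisin resolutions, effectivity of versal rings and scheme-theoretic images. Part (2) is then checked on Artinian points, and part (3) is deduced from \cite{Min24} by an analysis of Herr complexes.

(2) Min \cite{Min24} proves that the Emerton--Gee stack of any flat affine group scheme of finite type is a formal algebraic stack locally of finite presentation. Following Broshi \cite{Bro13}, Min writes the group as the stabilizer of a line, maps to a product of two stacks for general linear groups, and then verifies Artin's criteria. We use the same comparison, but write down equations for its fibers.

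(3) Lee \cite{Lee23} constructs the stack for $\mathrm{GSp}_4$ from those for $\GL_4$ and $\GL_1$ by adding a symplectic form. Our argument can be seen as a version of this for all groups. In the rigid analytic setting, Mikami \cite{Mik26} proves representability over the stack for $\GL_N$.

(4) Proposition \ref{prop:fixed} is the argument used for the diagonal in \cite[Corollary 2.6]{PR09} and \cite[Proposition 5.4.8]{EG21}. Proposition \ref{prop:loci} uses the familiar device of Cartier operators. Lemma \ref{lem:quotients}(2) is a known form of Chevalley's theorem; compare \cite[Proposition 1.3]{PR08}. We prove all three.

(5) We use no result of \cite{Lin23} or \cite{Min24}. Parts (1), (2) and (4) use no algebraicity theorem for moduli stacks at all. Part (3) uses the theorem of Emerton and Gee for $\GL_d$, as the earlier proof does.
\end{remark}

The obstacle in \cite{Lin23} is that $\varphi$ need not preserve the power series ring, so that integral models of torsors are hard to control. We never choose such models. As in the classical treatment of $G$-bundles on a curve, the fiber of a change-of-group morphism for $H\subset K$ consists of the invariant sections of a bundle with fiber $K/H$. If $K/H$ is a locally closed subscheme of a representation, such a section is a fixed vector of an ordinary \'etale $\varphi$-module, subject to an equation and a non-vanishing condition. This leads to the following statement, in the notation of \S\ref{sec:moduli}.

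\begin{thm}[Theorem \ref{thm:change}]
Let $K$ be a smooth affine group scheme over $\Z_p$, and let $H\subset K$ be a flat closed subgroup. If $K/H$ is affine (resp.\ quasi-affine), then $\cR_H^{\varphi}\to\cR_K^{\varphi}$ and $\cR_H^{\varphi,\Gamma}\to\cR_K^{\varphi,\Gamma}$ are affine (resp.\ quasi-affine) and of finite presentation.
\end{thm}

The affine case gives parts (1) and (4) of Theorem \ref{thm:main}, and the quasi-affine case gives part (3). Part (2) is Galois descent. In \S\ref{sec:height}, which is not needed for Theorem \ref{thm:main}, we also recover the theorem of \cite{Lin23} on substacks of bounded height, without assuming that a height theory exists.

\section{Generalized $\varphi$-modules: examples and definitions}

Let $k$ be a finite field of characteristic $p$ and let $a\ge1$. Put $\Lambda=W(k)/p^a$ and $\A=\Lambda(\!(u)\!)$. For a $\Z/p^a$-algebra $B$, put $\Lambda_B=\Lambda\otimes B$ and $\A_B=\Lambda_B(\!(u)\!)$, with the $u$-adic topology.

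\begin{exam}[The Kummer case]
Here $k$ is the residue field of $F$, and $u=[\varpi^\flat]$ for a uniformizer $\varpi$. The endomorphism $\varphi$ is the usual Frobenius on $\Lambda$ and sends $u$ to $u^p$.
\end{exam}

\begin{exam}[The cyclotomic case]\label{ex:cyc}
We recall the standard setting of \cite{Fon90} and \cite[Chapter 2]{EG23}. Let $F_\cyc/F$ be the cyclotomic $\Z_p$-extension, with residue field $k$ and Galois group $\Gamma=\Gamma_F$. The period ring $\A_{F,B}$ has the form $\Lambda_B(\!(u)\!)$. It carries commuting continuous actions of $\varphi$ and $\Gamma$, with $\varphi(u)\equiv u^p$ modulo $p$.

If $L/F$ is finite Galois, then $\Sigma_F:=\Gal(L_\cyc/F)$ acts continuously on $\A_{L,B}$ and commutes with $\varphi$. The ring $\A_{L,B}$ is a finite \'etale Galois extension of $\A_{F,B}$ with group $\ker(\Sigma_F\to\Gamma_F)$. The normal subgroup $\Gamma_L\subset\Sigma_F$ has quotient $\Gal(L/F)$, and it maps isomorphically onto an open subgroup of $\Gamma_F$.
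\end{exam}

\begin{dfn}
A \emph{Frobenius} of $\A$ is a continuous ring endomorphism $\varphi$ which restricts to an automorphism $\sigma$ of $\Lambda$ and satisfies $\varphi(u)\in u^p+p\A$. It extends $B$-linearly to $\A_B$ by $\sum c_nu^n\mapsto\sum\sigma(c_n)\varphi(u)^n$.
\end{dfn}

For a continuous finite extension $\A\subset\A'=\Lambda'(\!(u')\!)$ of such rings, we have $\A'_B=\A'\otimes_\A\A_B$, compatibly with topologies. Indeed, $w=u^{p^a}$ is a positive power of $u'$ times a unit of $\Lambda'[\![u']\!]$. So $\Lambda_B[\![u]\!]$ and $\Lambda'_B[\![u']\!]$ are finite free over $B[\![w]\!]$, on bases independent of $B$.

\subsection{Moduli of torsors with Frobenius}\label{sec:moduli}

By a \emph{group scheme} we mean a flat affine group scheme of finite type over $\Z_p$. Torsors and quotients are taken in the fppf topology. A \emph{representation} is finite free over $\Z_p$, and it is \emph{faithful} if it defines a closed immersion. If $T$ is an $H$-torsor and $H$ acts on $Y$, we write $T(Y)=T\times^HY$.

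An \emph{\'etale $\varphi$-module} over $\A_A$ is a finite projective module $M$ with an isomorphism $\varphi_M:\varphi^*M\to M$. We write $M^\varphi=\{x\in M:\varphi_M(1\otimes x)=x\}$ for its set of \emph{fixed vectors}, and $M_B=M\otimes_{\A_A}\A_B$ for an $A$-algebra $B$.

A finite projective module has a canonical topology as a summand of a free module. In the cyclotomic case, we call a semilinear action of $\Gamma$ on an $H$-torsor $T$ \emph{continuous} if the action on $T(V)$ is continuous for every representation $V$.

\begin{dfn}
Let $\cR_H^\varphi(B)$ be the groupoid of $H$-torsors $T$ over $\A_B$ with an isomorphism $\varphi^*T\cong T$. In the cyclotomic case, let $\cR_H^{\varphi,\Gamma}(B)$ be the groupoid of such objects with a commuting continuous semilinear action of $\Gamma$. We write $\cR_H^\bullet$ for either of the two.
\end{dfn}

By \cite[Theorem 1.2]{Bro13}, this agrees with the definition by exact tensor functors. We write $*$ for the base $\spec\Z/p^a$. In the two examples $a$ may vary, and then $*=\spf\Z_p$. Calling a morphism affine or quasi-affine includes the assertion that it is representable by schemes.

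\begin{lem}\label{lem:continuity}
A semilinear action of $\Gamma$ on an $H$-torsor $T$ is continuous as soon as the action on $T(V)$ is continuous for one faithful representation $V$.
\end{lem}

\begin{proof}
A semilinear action on a finite projective module $M$ is continuous if and only if the functions $\gamma\mapsto\lambda(\gamma m)$ are continuous for all $m\in M$ and $\lambda\in M^\vee$. Indeed, for a dual basis $(m_i,\lambda_i)$ we have $\gamma m=\sum_{i,j}\gamma(\lambda_i(m))\lambda_j(\gamma m_i)m_j$. Hence continuity passes to direct sums, tensor products, duals, extensions of scalars, projective quotients, and submodules with projective quotient.

Let $W$ be a representation of rank $r$. The coaction embeds $W$ equivariantly in $\cO(H)^r$, and the counit gives a $\Z_p$-linear retraction. The algebra $\cO(H)$ is generated by the matrix coefficients of $V$ and $V^\vee$. So $W$ lies in the image $S'$ of an equivariant map $S\to\cO(H)^r$, where $S$ is a finite direct sum of tensor products of copies of $V$ and $V^\vee$. The module $S'$ is torsion-free, and the retraction shows that $S'/W$ is too. Continuity now passes from $T(V)$ to $T(S)$, then to $T(S')$, and then to $T(W)$.
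\end{proof}

In particular $\cR^\bullet_{H\times H'}=\cR^\bullet_H\times\cR^\bullet_{H'}$.

\subsection{Non-split groups}

Let a finite group $\Delta$ act on a group scheme $J$, and put $\lJ=J\rtimes\Delta$. Fix a point $T_\std:*\to\cR^\bullet_\Delta$. As in \cite{Lin23}, define
\[
\cR_{\lJ}=\cR^\varphi_{J\rtimes\Delta}\times_{\cR^\varphi_\Delta}*,
\qquad
\cX_{F,\lJ}=\cR^{\varphi,\Gamma}_{J\rtimes\Delta}\times_{\cR^{\varphi,\Gamma}_\Delta}*.
\]
Thus an object comes with a \emph{framing} $T(\Delta)\cong T_\std$. For trivial $\Delta$ there is no framing, and in particular $\cX_{F,\GL_N}=\cR^{\varphi,\Gamma}_{\GL_N}$. In the Kummer case $\cR_{\lJ}$ is written $\cR^{\Kummer}_{F,\lJ}$.

In Theorem \ref{thm:main} we have $\Delta=\Gal(L/F)$, and $T_\std$ is the torsor that Fontaine's functor attaches to $\Gal_F\to\Delta$. In the cyclotomic case this means that $T_\std$ descends from $\spec\A_{L,B}\times\Delta$, where $\varphi$ acts on the first factor and $\Sigma_F$ acts on both. The choice of $T_\std$ matters only for Shapiro's lemma.

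\section{Frobenius-fixed vectors}

An element $x$ of a finite projective module $M$ is \emph{unimodular} if $\lambda(x)=1$ for some $\lambda\in M^\vee$. Equivalently, $x$ is a nowhere vanishing section of the associated vector bundle.

We first show that the poles of $\varphi(u)$ are harmless.

\begin{lem}\label{lem:lift}
Let $\varphi$ and $\psi$ be Frobenii of $\A$ which agree on $\Lambda$. Pullback along $\varphi^a$ is an equivalence from \'etale $\varphi$-modules to \'etale $\psi$-modules over $\A_B$, compatible with change of $B$. It induces bijections on fixed vectors and on unimodular fixed vectors. Likewise $\cR_H^\varphi\cong\cR_H^\psi$.
\end{lem}

\begin{proof}
The derivative of $\varphi(u)$ is divisible by $p$. So, by the chain rule, $\varphi^a(f)$ has derivative zero for every $f\in\A_B$. That is, $\varphi^a(f)=\sum c_nu^n$ with $nc_n=0$ for all $n$. The units $\varphi(u)$ and $\psi(u)$ are congruent modulo $p$, so their $p^r$-th powers are congruent modulo $p^{r+1}$. Hence $\varphi(u)^n-\psi(u)^n\in n\A$ for all $n\in\Z$, and $\varphi$ and $\psi$ agree on each term $c_nu^n$. This and symmetry give
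\[
\psi\circ\varphi^a=\varphi^a\circ\varphi,\qquad \varphi\circ\psi^a=\psi^a\circ\psi .
\]
So $\varphi^a:(\A_B,\varphi)\to(\A_B,\psi)$ and $\psi^a:(\A_B,\psi)\to(\A_B,\varphi)$ are maps of rings with endomorphism. Their composites are $\varphi^{2a}$ and $\psi^{2a}$.

On \'etale $\varphi$-modules, and on $\cR_H^\varphi$, the structure map is an isomorphism from the functor $\varphi^*$ to the identity. The same holds for $\psi$. Hence the pullbacks along $\varphi^a$ and $\psi^a$ are quasi-inverse. Finally, fixed vectors are morphisms from the unit object, and both pullbacks preserve unimodularity.
\end{proof}

In the next two propositions, $A$ is any $\Z/p^a$-algebra and $M$ is an \'etale $\varphi$-module over $\A_A$. By Lemma \ref{lem:lift}, we may assume in both proofs that $\varphi(u)=u^p$.

\begin{prop}\label{prop:fixed}
The functor $B\mapsto M_B^\varphi$ on $A$-algebras is represented by an affine $A$-scheme of finite presentation.
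\end{prop}

\begin{proof}
Choose linear maps $i:M\to\A_A^n$ and $r:\A_A^n\to M$ with $ri=1$. Define $n\times n$ matrices
\[
C=i\circ\varphi_M\circ\varphi^*r,\qquad D=\varphi^*i\circ\varphi_M^{-1}\circ r .
\]
The $B$-linear operator $\Phi(x)=C\varphi(x)$ on $\A_B^n$ takes values in $i(M_B)$, and it restricts there to the Frobenius of $M_B$. So $i$ identifies $M_B^\varphi$ with the fixed points of $\Phi$. Each fixed point satisfies
\begin{equation}\label{eq:fixed}
x=C\varphi(x),\qquad \varphi(x)=Dx .
\end{equation}

Let $\ord(x)$ be the least exponent of $u$ occurring in a nonzero vector $x$, so that $\ord(\varphi(x))=p\ord(x)$. Choose $b\ge0$ such that $u^bC$ and $u^bD$ have no poles. For a nonzero fixed point, the second equation gives $p\ord(x)\ge\ord(x)-b$, whence $\ord(x)\ge-b$. On the other hand, for any nonzero $x$,
\begin{equation}\label{eq:contract}
\ord(x)>b\quad\Longrightarrow\quad\ord(\Phi(x))\ge p\ord(x)-b>\ord(x).
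\end{equation}
Hence $1-\Phi$ is bijective on $N_B=u^{b+1}\Lambda_B[\![u]\!]^n$, with inverse $\sum_{j\ge0}\Phi^j$.

Every fixed point has the form $y+z$ with $y=\sum_{|j|\le b}y_ju^j$ and $z\in N_B$. For given $y$, the equation $(1-\Phi)z=-(1-\Phi)y$ has a solution in $N_B$ exactly when $(1-\Phi)y\in N_B$, and the solution is then unique. Therefore, functorially in $B$,
\[
M_B^\varphi\cong\{(y_j)\in(\Lambda_B^n)^{2b+1}:(1-\Phi)y\in N_B\}.
\]
The condition says that the coefficients of $(1-\Phi)y$ in degrees $-(p+1)b,\dots,b$ vanish. As $\Lambda$ is finite free over $\Z/p^a$, this is a finite system of linear equations over $A$ in finitely many unknowns.
\end{proof}

\begin{prop}\label{prop:loci}
Let $x\in M^\varphi$, and let $x_B$ denote its image in $M_B$.

(1) The condition $x_B=0$ is represented by a finitely presented closed subscheme of $\spec A$.

(2) The condition that $x_B$ is unimodular is represented by a quasi-compact open subscheme of $\spec A$.
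\end{prop}

\begin{proof}
Keep the notation of the previous proof, and write $x=(x_1,\dots,x_n)\in\A_A^n$. Let $\fc\subset\Lambda_A$ be the ideal generated by all coefficients of all the $x_i$. It is $\sigma$-stable, because $\varphi(x)=Dx$.

Let $\fc'\subset\fc$ be generated by the coefficients in degrees at most $b$ and their $\sigma$-conjugates. These are finite in number. The image of $x$ in $(\Lambda_A/\fc')(\!(u)\!)^n$ is fixed by $\Phi$ and has no terms of degree at most $b$, so it is zero by the estimate \eqref{eq:contract}. Thus $\fc=\fc'$ is finitely generated.

We claim that $x$ is unimodular if and only if $1\in\fc$. Let $I=(x_1,\dots,x_n)\subset\A_A$, so that $x$ is unimodular if and only if $1\in I$. The constant terms of the elements of $I$ are exactly the elements of $\fc$, which gives one implication. For the other, take $f\in I$ with constant term $1$, and choose $m$ with $p^m>-\ord(f)$. By \eqref{eq:fixed}, the elements $\varphi^m(x_i)$ also generate $I$, so we can write $f=\sum_i g_i\varphi^m(x_i)$. Let $\pi$ be the operator on $\A_A$ that deletes the terms whose exponent is not divisible by $p^m$. It is linear over $\Lambda_A(\!(u^{p^m})\!)$, so
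\[
\pi(f)=\sum_i\pi(g_i)\,\varphi^m(x_i)\in I .
\]
But $\pi(f)\in1+u\Lambda_A[\![u]\!]$ is a unit. This proves the claim.

The coefficient ideal of $x_B$ is $\fc\Lambda_B$. So $x_B=0$ if and only if the coordinates of finitely many generators of $\fc$, in an $A$-basis of $\Lambda_A$, vanish in $B$. This gives (1). By the claim applied over $B$, the vector $x_B$ is unimodular if and only if $(\Lambda_A/\fc)\otimes_AB=0$. This says that $\spec B$ maps into the complement of the support of the finitely presented $A$-module $\Lambda_A/\fc$, which gives (2).
\end{proof}

\begin{remark}
Part (2) fails for vectors that are not fixed. The element $t-u\in\F_p[t](\!(u)\!)$ becomes a unit over every residue field of $\F_p[t]$. It is not a unit, since the substitution $t\mapsto u$ kills it.
\end{remark}

\section{Representability of $\cR_{\lG}$ and $\cX_{F,\lG}$}

\begin{thm}\label{thm:change}
Let $H$ be a flat closed subgroup of a smooth group scheme $K$. If $K/H$ is an affine (resp.\ quasi-affine) scheme, then $\cR_H^\bullet\to\cR_K^\bullet$ is affine (resp.\ quasi-affine) and of finite presentation.
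\end{thm}

\begin{proof}
Let $T\in\cR_K^\bullet(A)$ and let $B$ be an $A$-algebra. Reductions of $T_B$ to $H$ have no nontrivial automorphisms, and they correspond to sections of $T_B(K/H)$. The actions on $T_B$ come from actions on a given reduction exactly when the section is invariant, and those actions are then unique. In the presence of $\Gamma$, the action on the reduction is continuous, by Lemma \ref{lem:continuity} applied to a faithful representation of $K$. So the fiber over $T$ is the functor
\[
B\mapsto\{\text{invariant sections of }T_B(K/H)\text{ over }\spec\A_B\}.
\]

By Lemma \ref{lem:equations}, there are representations $V,V_1,V_2$ of $K$ and equivariant morphisms of schemes $f_j:V\to V_j$ such that
\[
K/H=f_1^{-1}(0)\smallsetminus f_2^{-1}(0).
\]
Twisting by $T$ gives \'etale $\varphi$-modules $M=T(V)$ and $M_j=T(V_j)$, together with maps $f_j:M_B\to M_{j,B}$. These maps are functorial in $B$ and commute with Frobenius, because twisting is functorial in $T$ and commutes with pullback. The fiber over $T$ is therefore the functor of those $x\in M_B^\varphi$ for which
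\begin{itemize}
\item[(i)] $f_1(x)=0$;
\item[(ii)] $f_2(x)$ is unimodular;
\item[(iii)] $\gamma x-x=0$, if $\Gamma$ is present.
\end{itemize}
Here $\gamma$ is a topological generator of $\Gamma$. One generator suffices, because the action on $M_B$ is continuous and $M_B$ is Hausdorff.

By Proposition \ref{prop:fixed}, the functor $B\mapsto M_B^\varphi$ is represented by a finitely presented $A$-algebra $A'$. For the universal $x$, the elements $f_1(x)$, $f_2(x)$ and $\gamma x-x$ are fixed vectors of \'etale $\varphi$-modules over $\A_{A'}$. By Proposition \ref{prop:loci}, conditions (i) and (iii) define a finitely presented closed subscheme of $\spec A'$, and (ii) defines a quasi-compact open subscheme of it. If $K/H$ is affine, Lemma \ref{lem:equations} lets us omit (ii).
\end{proof}

\begin{cor}\label{cor:framing}
Every morphism $*\to\cR_\Delta^\bullet$, for a finite group $\Delta$, is affine and of finite presentation. Hence so are the morphisms $\cR_{\lJ}\to\cR^\varphi_{J\rtimes\Delta}$ and $\cX_{F,\lJ}\to\cR^{\varphi,\Gamma}_{J\rtimes\Delta}$ that forget the framing.
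\end{cor}

\begin{proof}
All of these are base changes of the diagonal $\cR^\bullet_\Delta\to\cR^\bullet_{\Delta\times\Delta}$, to which Theorem \ref{thm:change} applies.
\end{proof}

\begin{cor}\label{cor:affine}
For every closed embedding $\lG\hookrightarrow\GL_N$, the morphism $\cX_{F,\lG}\to\cX_{F,\GL_N}$ is affine and of finite presentation. The same holds for $\cR_{\lG}\to\cR_{\GL_N}$ for every Frobenius, and in particular in the Kummer case.
\end{cor}

\begin{proof}
The quotient $\GL_N/\lG$ is affine by Lemma \ref{lem:quotients}(1). Apply Theorem \ref{thm:change} and Corollary \ref{cor:framing}.
\end{proof}

Shapiro's lemma does not depend on representability. It becomes formal once both sides are described over $\A_{L,B}$.

\begin{lem}\label{lem:descent}
Let $\Delta=\Gal(L/F)$ act on $J$, and write $s\mapsto\bar s$ for the map $\Sigma_F\to\Delta$. Then $\cX_{F,\lJ}(B)$ is naturally equivalent to the groupoid of $J$-torsors $T^\circ$ over $\A_{L,B}$, with an isomorphism $\varphi^*T^\circ\cong T^\circ$ and a commuting semilinear action $\star$ of $\Sigma_F$, such that
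\[
s\star(tj)=(s\star t)\,\bar s(j)\qquad(t\in T^\circ,\ j\in J)
\]
and the action of $\Gamma_L$ is continuous.
\end{lem}

\begin{proof}
By Galois descent (see Example \ref{ex:cyc}), an $\lJ$-torsor over $\A_{F,B}$ with commuting actions of $\varphi$ and $\Gamma_F$ is the same as an $\lJ$-torsor $T$ over $\A_{L,B}$ with commuting actions of $\varphi$ and $\Sigma_F$. A framing becomes an equivariant map $T\to\spec\A_{L,B}\times\Delta$. Let $T^\circ$ be the fiber over $1\in\Delta$, and put $s\star t=s(t)\bar s^{-1}$. The inverse construction is $T=T^\circ\times^J\lJ$, with $s(t,h)=(s\star t,\bar sh)$.

It remains to compare the continuity conditions. Let $V$ be a faithful representation of $\lJ$, and let $M$ be the associated module over $\A_{F,B}$. Then $T^\circ(V)=M\otimes_{\A_{F,B}}\A_{L,B}$ contains $M$ as a topological direct summand. So $\Gamma_L$ acts continuously on one if and only if it does on the other. Since $\Gamma_L$ is open in $\Gamma_F$, this is equivalent to continuity of the action of $\Gamma_F$ on $M$. Now apply Lemma \ref{lem:continuity}.
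\end{proof}

\begin{thm}[Shapiro's lemma]\label{thm:shapiro}
For a finite extension $F/E$, there is a canonical isomorphism $\cX_{E,{}^L\!\Res_{F/E}G}\cong\cX_{F,\lG}$.
\end{thm}

\begin{proof}
Enlarging the splitting field replaces $\Delta$ by a group $\Delta'$ surjecting onto it, and replaces $\lJ$ by $\lJ\times_\Delta\Delta'$. This does not change the groupoid of framed torsors, and by Lemma \ref{lem:continuity} it does not affect continuity. So we may form both $L$-groups with one field $L$ that is Galois over $E$.

Let $I=\Sigma_E/\Sigma_F$, with base point $o$. The dual group of $\Res_{F/E}G$ is the induced group $J=\prod_{i\in I}J_i$; see \cite[\S\S4--5]{Bor79}. Here $s\in\Sigma_E$ carries $J_i$ onto $J_{si}$, and $J_o=\bG$ with its given action of $\Sigma_F$.

Describe both stacks by Lemma \ref{lem:descent}. A $J$-torsor is a family $(T_i)_{i\in I}$ of $J_i$-torsors. An action of $\Sigma_E$ as in the lemma is a semilinear action on $\coprod_iT_i$ in which $s$ carries $T_i$ to $T_{si}$, compatibly with $J_i\to J_{si}$. Since $\Sigma_E$ is transitive on $I$, the functor $(T_i)\mapsto T_o$ is an equivalence onto the groupoid of $\bG$-torsors with such an action of $\Sigma_F$. Its quasi-inverse is $T_o\mapsto\Sigma_E\times^{\Sigma_F}T_o$. Frobenius structures correspond, because $\varphi$ commutes with $\Sigma_E$.

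By Lemma \ref{lem:continuity}, $\Gamma_L$ acts continuously on the $J$-torsor if and only if it does on every $T_i$. Each $s\in\Sigma_E$ is a homeomorphism of $\A_{L,B}$ and normalizes $\Gamma_L$. So continuity on $T_{so}$ is equivalent to continuity on $T_o$.
\end{proof}

\section{Parabolic stacks}

We use the following theorem of Emerton and Gee.

\begin{thm}[{\cite[\S3.4 and Theorem 1.2.1]{EG23}}]\label{thm:EG}
The stack $\cX_{F,\GL_d}$ is the colimit of a sequence of closed immersions of algebraic stacks, each of finite presentation over some $\Z/p^a$. Its underlying reduced substack is an algebraic stack of finite type over $\F_p$.
\end{thm}

The reduced substack is quasi-compact, so it lies in some term of the sequence. From that term on, the transition maps are surjective closed immersions of Noetherian stacks, and hence nilpotent thickenings.

\begin{thm}\label{thm:parabolic}
Let $J$ be any group scheme with an action of $\Gal(L/F)$, for instance $J=\bP$. Then $\cX_{F,\lJ}$ is the colimit of a sequence of nilpotent thickenings of algebraic stacks, each of finite presentation over some $\Z/p^a$.
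\end{thm}

\begin{proof}
Lemma \ref{lem:quotients}(2) gives an embedding $\lJ\hookrightarrow\GL_d\times\GL_1$ with quasi-affine quotient. By Theorem \ref{thm:change} and Corollary \ref{cor:framing}, the morphism
\[
\cX_{F,\lJ}\to\cX_{F,\GL_d}\times\cX_{F,\GL_1}
\]
is quasi-affine and of finite presentation. By Theorem \ref{thm:EG}, the target has a presentation $\varinjlim_m\cZ_m$ of the required kind. Let $\cX^m_{F,\lJ}$ be the preimage of $\cZ_m$. It is representable and of finite presentation over $\cZ_m$, so it is an algebraic stack of finite presentation over some $\Z/p^a$. Base change preserves nilpotent thickenings and commutes with filtered colimits, which finishes the proof.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Substacks of bounded height}\label{sec:height}

In this section we work over $\Z/p^a$ with an arbitrary Frobenius, and $H$ is smooth. We add the ring to the notation when it varies.

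\begin{lem}\label{lem:cover}
Let $\A\subset\A'=\Lambda'(\!(u')\!)$ be a continuous finite \'etale extension of degree $n$, compatible with Frobenii. Then there are affine morphisms of finite presentation
\[
\cR^\varphi_{H/\A}\to\cR^\varphi_{H/\A'}\to\cR^\varphi_{(H^n\rtimes S_n)/\A},
\]
the first of which is extension of scalars.
\end{lem}

\begin{proof}
The field $\A'/p$ is separable over $\A/p$ and purely inseparable over $\varphi(\A'/p)$. So $\varphi^*\A'\to\A'$ is surjective, and hence bijective by comparison of ranks. Thus $\A'$ defines a point $Q:*\to\cR^\varphi_{S_n/\A}$.

A pair consisting of a finite \'etale cover of degree $n$ and an $H$-torsor on it is locally trivial, and the trivial pair has automorphism group $H^n\rtimes S_n$. Hence $\cR^\varphi_{H/\A'}$ is the fiber of $\cR^\varphi_{(H^n\rtimes S_n)/\A}$ over $Q$, and Corollary \ref{cor:framing} gives the second morphism. The first is the fiber over $Q$ of the change-of-group morphism for $H\times S_n\subset H^n\rtimes S_n$. The quotient is $H^n/H\cong H^{n-1}$, so Theorem \ref{thm:change} applies.
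\end{proof}

\begin{cor}\label{cor:ind}
For every Frobenius, $\cR^\varphi_H$ is the colimit of a sequence of closed immersions of algebraic stacks of finite presentation over $\Z/p^a$.
\end{cor}

\begin{proof}
For $H=\GL_d$, $k=\F_p$ and $\varphi(u)=u^p$, this is \cite[Theorem 1.2.1]{EG21}. The property passes from target to source along representable morphisms of finite presentation. Lemma \ref{lem:lift} reduces us to $\varphi(u)=u^p$, and Lemma \ref{lem:cover} then to $k=\F_p$. Theorem \ref{thm:change} and Lemma \ref{lem:quotients}(2) reduce us to $\GL_d\times\GL_1$.
\end{proof}

As in \cite{Lin23}, choose an extension $\A'$ as in Lemma \ref{lem:cover} and a Frobenius-invariant section of $T_\std$ over $\A'$. Extending scalars and taking the fiber over this section defines
\[
\rho:\cR_{\lG}\to\cR':=\cR^\varphi_{\bG/\A'}.
\]
Let $(\mathcal L^{\le h})_{h\ge0}$ be any increasing sequence of affine schemes whose union is the loop group $B\mapsto\bG(\A'_B)$. In \cite{Lin23} it is obtained by bounding the poles of $g$ and $g^{-1}$ by the $h$-th power of a pivot element. A loop is a Frobenius structure on the trivial torsor, so we have morphisms $\mathcal L^{\le h}\to\cR'$. Let $\cZ^{\le h}$ be the smallest closed substack through which this morphism factors, and put $\cR_{\lG}^{\le h}=\rho^{-1}(\cZ^{\le h})$.

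\begin{thm}\label{thm:height}
Each $\cR^{\le h}_{\lG}$ is an algebraic stack of finite presentation over $\Z/p^a$, and $\cR_{\lG}\cong\varinjlim_h\cR^{\le h}_{\lG}$.
\end{thm}

\begin{proof}
The morphism $\cR'\to\cR^\varphi_{(\bG\rtimes\Delta)/\A'}$ and its composite with $\rho$ are affine and of finite presentation, by Theorem \ref{thm:change}, Corollary \ref{cor:framing} and Lemma \ref{lem:cover}. Hence so is $\rho$, and it suffices to treat $\cZ^{\le h}\subset\cR'$.

Write $\cR'=\varinjlim_m\cZ_m$ as in Corollary \ref{cor:ind}. The affine scheme $\mathcal L^{\le h}$ maps into some $\cZ_m$. Its scheme-theoretic image there is $\cZ^{\le h}$, which therefore exists and is algebraic of finite presentation.

Conversely, let $\spec A\to\cZ_m$ be a smooth cover, so that $A$ is Noetherian. By primary decomposition and flat extension of residue fields, $A$ injects into an Artinian ring $B$ with algebraically closed residue fields. Modulo a nilpotent ideal, $\A'_B$ is a finite product of fields $\kappa(\!(u')\!)$ with $\kappa$ algebraically closed. Torsors under connected reductive groups over such fields are trivial, by the theorem of Steinberg and Borel--Springer \cite[III.2.3]{Se02}. By smoothness, all $\bG$-torsors over $\A'_B$ are trivial.

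Thus $\spec B\to\cR'$ factors through some $\cZ^{\le h}$. The preimage of $\cZ^{\le h}$ in $\spec A$ is a closed subscheme whose ideal dies in $B$, so it is all of $\spec A$. Hence $\cZ_m\subset\cZ^{\le h}$.
\end{proof}

\appendix

\section{Homogeneous spaces, after Chevalley}

The facts below concern only group schemes. We use that a finite subset of a torsion-free comodule lies in a subrepresentation \cite[\S1.5]{Se68}. We also use that the quotient by a flat closed subgroup is an algebraic space of finite type \cite[Tag 06PH]{Stacks}.

\begin{lem}\label{lem:equations}
Let $H$ be a flat closed subgroup of a smooth group scheme $K$, and suppose that $Y=K/H$ is a quasi-affine scheme. Then there are representations $V,V_1,V_2$ of $K$, equivariant morphisms $f_j:V\to V_j$, and an equivariant isomorphism $Y\cong f_1^{-1}(0)\smallsetminus f_2^{-1}(0)$. If $Y$ is affine, we can arrange that $Y\cong f_1^{-1}(0)$.
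\end{lem}

\begin{proof}
Since $K\to Y$ is an fppf cover, $Y$ is smooth over $\Z_p$, and in particular reduced and flat. By flat base change, $\Gamma(Y,\cO_Y)$ is a torsion-free comodule. Choose finitely many functions defining an immersion of $Y$ into an affine space, closed if $Y$ is affine. Let $W$ be a subrepresentation containing them. Then $Y\to V:=W^\vee$ is an equivariant immersion, closed if $Y$ is affine.

Give $Z_1=\overline Y$ and $Z_2=\overline Y\smallsetminus Y$ their reduced structures, so that $Y=Z_1\smallsetminus Z_2$ as schemes. The action and the projection $K\times V\to V$ are smooth. So pullback along either commutes with closures and preserves reducedness. The two pullbacks of $Y$ agree, and hence so do those of each $Z_j$. Thus the ideal of $Z_j$ is a subcomodule of $\cO(V)$, and it is generated by a subrepresentation $W_j$. The inclusion $W_j\subset\cO(V)$ defines an equivariant morphism $f_j:V\to V_j:=W_j^\vee$ with $f_j^{-1}(0)=Z_j$.
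\end{proof}

\begin{lem}\label{lem:quotients}
(1) For every closed embedding $\lG\hookrightarrow\GL_N$, the quotient $\GL_N/\lG$ is an affine scheme.

(2) Every group scheme $H$ has a closed embedding in some $\GL_d\times\GL_1$ whose quotient is a quasi-affine scheme.
\end{lem}

\begin{proof}
(1) The quotient of $\GL_N$ by a closed reductive subgroup scheme is affine. This is Matsushima's criterion over a base \cite[Theorems 9.4.1 and 9.7.6]{Alp14}. So $\GL_N/\bG$ is affine, and so is its quotient by the free action of the finite group $\Gal(L/F)$.

(2) A subrepresentation of $\cO(H)$ containing algebra generators is faithful, so we may assume $H\subset\GL_d$. Let $I\subset\cO(\GL_d)$ be the ideal of $H$. Choose a subrepresentation $W\subset\cO(\GL_d)$, for right translation, that contains generators of $I$. Put $W_0=W\cap I$. This submodule is $H$-stable, and it is a direct summand of $W$ because $\cO(H)$ is torsion-free.

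If $g\in\GL_d(R)$ stabilizes $W_0\otimes R$, then $w(g)=(gw)(1)=0$ for all $w\in W_0$, so $g\in H(R)$. Thus $H$ is the stabilizer of $W_0$. Let $r$ be the rank of $W_0$, and let $e$ generate $\bigwedge^rW_0\subset\bigwedge^rW$. Since $W_0\otimes R=\{w:w\wedge e=0\}$, the group $H$ is also the stabilizer of the line spanned by $e$. It acts on this line by a character $\chi$.

Let $(g,t)\in\GL_d\times\GL_1$ act on $\bigwedge^rW$ by $t^{-1}g$. Then $h\mapsto(h,\chi(h))$ identifies $H$ with the stabilizer of $e$. The orbit map $(\GL_d\times\GL_1)/H\to\bigwedge^rW$ is a monomorphism of finite type, so it is separated and quasi-finite. By Zariski's main theorem \cite[Tags 03XX and 02LR]{Stacks}, its source is a quasi-affine scheme.
\end{proof}

\end{document}
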